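\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbf{R}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\nn}{\mathbf{N}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\newcommand{\vol}{\mathrm{vol}}

\title{On a direct proof of the conservation of specific entropy\\
in anharmonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
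\maketitle

\begin{abstract}
We consider translation-invariant, finite-range lattices of classical
oscillators or rotators whose interaction is controlled by the on-site
potential. Pozzoli and Raqu\'epas (2026) showed that the time evolution of
such a system conserves the specific entropy and the specific energy. We give
a short proof of both facts, including the construction of the dynamics. The
entropy is estimated with a single test function, repeated over the blocks of
a large box, and the infinite-volume limit is taken by dominated convergence.
No periodized states and no prior theory of the specific entropy are needed.
The proof also covers the endpoint of the original moment condition.
\end{abstract}

\section{Introduction}

This note concerns the infinite-volume counterpart of a textbook fact: a
Hamiltonian flow with finitely many degrees of freedom does not change the
entropy of an ensemble. For an infinite system in a translation-invariant
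state~$\mu$, the relevant quantity is the specific entropy~$s(\mu)$, and the
question of whether it can grow in finite time goes back to
Ruelle~\cite{R67}. If it cannot, then any increase of entropy in the approach
to equilibrium must occur in the limit $t\to\infty$.

Conservation of the specific entropy was proved by Lanford and
Robinson~\cite{LR68} for quantum spin systems, and by Lanford~\cite{L69} for
classical particles on a line. Pozzoli and
Raqu\'epas~\cite[Thm.~4.1]{PR26} recently proved it for anharmonic crystals
of the type studied by Lanford, Lebowitz and Lieb~\cite{LLL77}. Our purpose
is to give a simpler proof of this last theorem.

The proof in~\cite{PR26}, the only one we know of, adapts that
of~\cite{LR68}. The evolved state~$\mu_t$ is approximated by evolving in a
box, repeating the result periodically and averaging over translations. One
then computes the specific entropy of these states, proves their convergence
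by summing propagation estimates over the positions of the box, and
establishes upper semicontinuity of~$s$ under moment constraints. For quantum
spins there is a second route, through Lieb--Robinson bounds and the Fannes
continuity estimate~\cite{W19,JPS26}. It does not carry over directly, since
entropy relative to Lebesgue measure is not continuous even in total
variation.

We work with a test function instead of approximating~$\mu_t$ by
translation-invariant states. The entropy $S_B$ of a state in a block~$B$ is
the infimum of the means of those functions~$\phi$ for which $\Exp{-\phi}$ is
a probability density on the phase space of~$B$. Fix such a~$\phi$, tile a
large box~$\Lambda$ with translates of~$B$, and let $\phi_k$ be the
corresponding translates of~$\phi$. Then $\sum_k\phi_k$ is a test function
for~$\Lambda$. If $\mu_t^\Lambda$ is obtained by evolving the box in
isolation, we find
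\[
  S_\Lambda(\mu)=S_\Lambda(\mu_t^\Lambda)
  \leq\sum_k\int\phi_k\dd\mu_t^\Lambda
  =\frac{\#\Lambda}{\#B}\left(\int\phi\dd\mu_t+o(1)\right).
\]
The first equality is Liouville's theorem, and the last one holds because
most tiles are far from the boundary. Optimizing over $\phi$ and $B$ gives
$s(\mu)\leq s(\mu_t)$, and running the flow backwards gives equality. At
$t=0$, the same computation shows that $s(\mu)$ exists.

The periodization lemma, and the subadditivity, almost convexity and
semicontinuity results of~\cite[App.~A]{PR26}, are thus replaced by one
classical formula of Donsker and Varadhan in finite dimension. From the
dynamics we only need pointwise convergence of the finite-volume flows, with
no rate, and an integrable majorant. Each comes from one application of
Gr\"onwall's inequality. These two applications replace the iteration with
factorial bounds and the tail estimates for moments
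in~\cite[Lemmas~2.18 and~3.1]{PR26}.

Several ingredients are borrowed. Deriving one inequality from the
finite-volume conservation law and the other from reversibility is the plan
of~\cite{LR68,PR26}. The finite-volume approximation, the differential
inequality for the local energies and the Borel--Cantelli argument come
from~\cite{LLL77,PR26}; see also~\cite{BM16}, where boxes with different
centres are compared. Spatial weights are a standard device in infinite
dynamics, and sums of block test functions are familiar from the
superadditivity of relative entropy with respect to a product measure.

\paragraph*{Organization of the article}
Section~\ref{sec:prelim} fixes the setting, recalls the variational formula
and constructs the dynamics. Section~\ref{sec:energy} contains the lemma that
takes the infinite-volume limit and, as a first application, the conservation
of specific energy. The main theorem is proved in Section~\ref{sec:entropy}.
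No result of~\cite{PR26} is used in the proofs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Phase space and interactions}

Let $X$ be $\rr^d$ or a flat $d$-dimensional torus. For
$\Lambda\subseteq\zz^\nu$, let $\Omega_\Lambda:=(X\times\rr^d)^\Lambda$, with
the product topology and its Borel $\sigma$-algebra. When $\Lambda$ is
finite, written $\Lambda\Subset\zz^\nu$, we denote Lebesgue measure
on~$\Omega_\Lambda$ by $\vol_\Lambda$, and we also regard functions
on~$\Omega_\Lambda$ as functions on $\Omega:=\Omega_{\zz^\nu}$. Points
of~$\Omega$ are written $x=(q_i,p_i)_{i\in\zz^\nu}$, and translations act by
$(\T_kx)_i:=x_{i+k}$. On the lattice, $|\cdot|$ is the maximum norm and
\[
  \Lambda(a):=\{-a+1,\dots,a\}^\nu,\qquad a\in\nn.
\]

A potential $W_\Delta:X^\Delta\to\rr$ is given for each nonempty
$\Delta\Subset\zz^\nu$. The assumptions below involve constants $D\in\nn$ and
$C\geq1$. We write $j\sim i$ for $|i-j|\leq D$, and $N:=(2D+1)^\nu$ for the
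number of such~$j$.

\begin{description}
\item[F] $W_\Delta\equiv0$ when the diameter of $\Delta$ exceeds $D$.
\item[R] Each $W_\Delta$ is of class $C^2$.
\item[TI] $W_{\Delta+k}=W_\Delta\circ\T_k$ for all $\Delta$ and $k$.
\item[P1] $W_{\{0\}}\geq0$.
\item[P2] For $z\geq1$, we have $W_{\{0\}}\leq Cz$ on the convex hull of
  $\{W_{\{0\}}\leq z\}$. On a torus, the convex hull of a nonempty set means
  all of~$X$.
\item[P3] If $X=\rr^d$, then $|q_0|\leq CW_{\{0\}}(q_0)$.
\item[D1--D3] For all $\Lambda\Subset\zz^\nu$ and $i,j\in\Lambda$, the
  respective quantities
  \[
    \Bigg|\sum_{\{i\}\subsetneq\Delta\subseteq\Lambda}
       \partial_{q_i}W_\Delta\Bigg|^2,\qquad
    \Bigg|\sum_{\{i\}\subsetneq\Delta\subseteq\Lambda}W_\Delta\Bigg|,\qquad
    \Bigg\|\sum_{\{i\}\subseteq\Delta\subseteq\Lambda}
       \partial_{q_j}\partial_{q_i}W_\Delta\Bigg\|
  \]
  are at most $C\sum_{l\in\Lambda,\,l\sim i}W_{\{l\}}$.
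\end{description}

These follow from the assumptions with the same labels
in~\cite[\S2.1]{PR26}: we have only merged the constants and enlarged the set
of neighbours of a site to a cube. All of them are in force from now on,
except for~(D2), which is needed only in Proposition~\ref{prop:energy}.

The on-site energy (denoted $E_i^{\mathrm{n.i.}}$ in~\cite{PR26}), the energy
per particle and the Hamiltonian of a finite set are
\[
  h_i:=\tfrac12|p_i|^2+W_{\{i\}},\qquad
  E_0:=\tfrac12|p_0|^2+\sum_{\Delta\ni0}\frac{W_\Delta}{\#\Delta},\qquad
  H_\Lambda:=\sum_{i\in\Lambda}\tfrac12|p_i|^2
     +\sum_{\Delta\subseteq\Lambda}W_\Delta.
\]

\subsection{States and entropy}

A \emph{state} is a Borel probability measure on~$\Omega$.

\begin{definition}[States in $\mathcal I_*$]
The class $\mathcal I_*$ consists of the translation-invariant states~$\mu$
such that $h_0\in L^\zeta(\mu)$ for some $\zeta\geq\max\{1,\nu/2\}$.
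\end{definition}

The class $\mathcal I_2$ of~\cite{PR26} is defined by the strict inequality,
so $\mathcal I_2\subseteq\mathcal I_*$. For $\nu\leq2$, our moment condition
only asks that $h_0$ have finite mean.

Let $\Lambda\Subset\zz^\nu$, and let $\mu$ be any state with
$h_i\in L^1(\mu)$ for $i\in\Lambda$. If the marginal $\mu_\Lambda$ of~$\mu$
on~$\Omega_\Lambda$ has a density~$\rho$ with respect to~$\vol_\Lambda$, we
set $S_\Lambda(\mu):=-\int\ln\rho\dd\mu_\Lambda$. Otherwise,
$S_\Lambda(\mu):=-\infty$.\footnote{In~\cite{PR26}, the value in the singular
case is printed as $\infty$. It has to be read as $-\infty$, since
Proposition~A.8 there asserts that $s<\infty$ under a moment bound alone.}
The \emph{specific entropy} of $\mu\in\mathcal I_*$ is
\begin{equation}
\label{eq:s}
  s(\mu):=\lim_{a\to\infty}\frac{S_{\Lambda(a)}(\mu)}{\#\Lambda(a)}.
\end{equation}
The existence of this limit is part of Theorem~\ref{thm:entropy}.

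The one fact about entropy that we quote is the Donsker--Varadhan formula;
see e.g.~\cite[Lemma~1.4.3]{DE97}. For probability measures $\beta$ and
$\lambda$ on a Polish space, let $S(\beta|\lambda)\in[0,\infty]$ be
$\int\ln\frac{\mathrm d\beta}{\mathrm d\lambda}\dd\beta$ if
$\beta\ll\lambda$, and $+\infty$ if not. Then
\begin{equation}
\label{eq:DV}
  S(\beta|\lambda)=\sup\left\{\int f\dd\beta:
  f\text{ bounded and continuous},\ \int\Exp{f}\dd\lambda=1\right\}.
\end{equation}

By~(P3), $Z:=\int\Exp{-h_0}\dd\vol_{\{0\}}$ is finite. Put
$\psi_\Lambda:=\sum_{i\in\Lambda}(h_i+\ln Z)$, so that $\Exp{-\psi_\Lambda}$
is a probability density on~$\Omega_\Lambda$. Our test functions are the
elements of
\[
  \mathcal C_\Lambda:=\left\{\phi:\Omega_\Lambda\to\rr\text{ continuous}:
  \phi-\psi_\Lambda\text{ is bounded and }
  \int\Exp{-\phi}\dd\vol_\Lambda=1\right\}.
\]

\begin{lemma}[Variational formula]
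\label{lem:var}
If $\mu$ is a state with $h_i\in L^1(\mu)$ for all
$i\in\Lambda\Subset\zz^\nu$, then $S_\Lambda(\mu)$ is well defined in
$[-\infty,\infty)$ and
\[
  S_\Lambda(\mu)=\inf_{\phi\in\mathcal C_\Lambda}\int\phi\dd\mu.
\]
\end{lemma}

\begin{proof}
Let $\lambda:=\Exp{-\psi_\Lambda}\vol_\Lambda$. If $\mu_\Lambda$ has a
density~$\rho$, then
$-\ln\rho=\psi_\Lambda-\ln\frac{\mathrm d\mu_\Lambda}{\mathrm d\lambda}$, and
so $S_\Lambda(\mu)=\int\psi_\Lambda\dd\mu-S(\mu_\Lambda|\lambda)$. If it has
none, both sides of this identity are~$-\infty$. Now use~\eqref{eq:DV} and
write $\phi=\psi_\Lambda-f$.
\end{proof}

\subsection{The time evolution}

The equations of motion at the site~$i$ are
\begin{equation}
\label{eq:dyn}
  \dot q_i=p_i,\qquad
  \dot p_i=F_i(\bq):=-\sum_{\Delta\ni i}\partial_{q_i}W_\Delta(\bq).
\end{equation}
For $\Lambda\Subset\zz^\nu$, the \emph{severed dynamics} $\tau_t^\Lambda$
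moves the coordinates in~$\Lambda$ by the Hamiltonian flow of~$H_\Lambda$ and
leaves the others fixed. Its trajectories satisfy~\eqref{eq:dyn} at~$i$ as
soon as $\Lambda$ contains all $j\sim i$. We control them with the weighted
energies
\[
  Q_k:=\sum_{j\in\zz^\nu}2^{-|j|}h_{k+j}\in[0,\infty].
\]

\begin{lemma}[A majorant]
\label{lem:major}
The severed dynamics exists for all times. With $\alpha:=2^{D+1}CN$, we have
\begin{equation}
\label{eq:major}
  h_k\circ\tau_t^\Lambda\leq\Exp{\alpha|t|}Q_k
\end{equation}
for all $\Lambda\Subset\zz^\nu$, $k\in\zz^\nu$ and $t\in\rr$.
\end{lemma}

\begin{proof}
Local solutions exist and are unique by~(R). Along such a solution, (D1)
and~(P1) give, for $i\in\Lambda$,
\[
  |\dot h_i|
  =\Bigg|p_i\cdot\sum_{\{i\}\subsetneq\Delta\subseteq\Lambda}
     \partial_{q_i}W_\Delta\Bigg|
  \leq\frac12|p_i|^2+\frac C2\sum_{j\in\Lambda,\,j\sim i}W_{\{j\}}
  \leq2C\sum_{j\in\Lambda,\,j\sim i}h_j.
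\]
Since $2^{-|i-k|}\leq2^D2^{-|j-k|}$ for $j\sim i$, the sum
$G:=\sum_{i\in\Lambda}2^{-|i-k|}h_i$ satisfies $|\dot G|\leq\alpha G$. Hence
$G(t)\leq\Exp{\alpha|t|}G(0)$. The momenta, and therefore the positions, stay
bounded on bounded time intervals, so the solution is global. For
$k\in\Lambda$, the bound~\eqref{eq:major} follows from $h_k\leq G\leq Q_k$.
For $k\notin\Lambda$, it holds because $h_k$ is constant in time.
\end{proof}

The next lemma says that, at energies of order~$M$, disturbances travel at a
speed of order at most~$\sqrt M$.

\begin{lemma}[Comparison of trajectories]
\label{lem:compare}
Let $M\geq1$ and $R\in\nn$. Suppose that two paths $x,x':[-T,T]\to\Omega$
with $x(0)=x'(0)$ both satisfy~\eqref{eq:dyn} and $h_i\leq M$ at all sites
$|i|\leq R$. Then, with $c:=2^D(1+C^2N^2)$,
\begin{equation}
\label{eq:compare}
  \operatorname{dist}(q_i(t),q_i'(t))+|p_i(t)-p_i'(t)|
  \leq3(1+T)M\,2^{|i|+D-R}\,\Exp{cT\sqrt M}
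\end{equation}
for $|i|\leq R$ and $|t|\leq T$.
\end{lemma}

\begin{proof}
We treat $t\geq0$; negative times are handled in the same way. For
$|i|\leq R$, let $\delta_i(t):=\int_0^t(p_i-p_i')\in\rr^d$, so that
$q_i=q_i'+\delta_i$ in~$X$. Set
\[
  w_i:=\sqrt M\,|\delta_i|+|\dot\delta_i|,\qquad
  u:=\max_{|i|\leq R}2^{-|i|}w_i.
\]

Suppose first that $|i|\leq R-D$. For $l\sim i$ and $\theta\in[0,1]$, (P2)
gives $W_{\{l\}}(q_l'+\theta\delta_l)\leq CM$. By~(D3), we thus have
$\|\partial_{q_j}F_i\|\leq C^2NM$ along this segment, and so
\[
  |\ddot\delta_i|=|F_i(\bq)-F_i(\bq')|
  \leq C^2N^2M\max_{j\sim i}|\delta_j|.
\]
It follows that
\[
  w_i(t)\leq\int_0^t\big(\sqrt M\,|\dot\delta_i|+|\ddot\delta_i|\big)
  \leq(1+C^2N^2)\sqrt M\int_0^t\max_{j\sim i}w_j
  \leq2^{|i|}c\sqrt M\int_0^tu.
\]
If instead $R-D<|i|\leq R$, we use $|\dot\delta_i|\leq2\sqrt{2M}$ to get
$w_i\leq3(1+T)M$. The two cases together give
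\[
  u(t)\leq3(1+T)M\,2^{D-R}+c\sqrt M\int_0^tu.
\]
The left-hand side of~\eqref{eq:compare} is at most
$w_i(t)\leq2^{|i|}u(t)$, so Gr\"onwall's inequality concludes the proof.
\end{proof}

For fixed $i$ and $T$, the right-hand side of~\eqref{eq:compare} tends to~$0$
when $R\to\infty$ with $M=o(R^2)$. This leads us to the translation-invariant
Borel set
\[
  \Omega_*:=\{x\in\Omega:h_i(x)=o(|i|^2)\text{ as }|i|\to\infty\}.
\]
We call a solution of the infinite system~\eqref{eq:dyn} \emph{tempered} if
$\sup_{|t|\leq T}h_i(x(t))=o(|i|^2)$ for every~$T$. A limit as
$\Lambda\uparrow\zz^\nu$ means a common limit along all sequences of finite
sets that eventually contain any given site.

\begin{proposition}[Infinite-volume dynamics]
\label{prop:dyn}
For every $x\in\Omega_*$, the limit
\[
  \tau_tx:=\lim_{\Lambda\uparrow\zz^\nu}\tau_t^\Lambda x
\]
exists in~$\Omega$ and is the unique tempered solution of~\eqref{eq:dyn}
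starting from~$x$. The maps $\tau_t:\Omega_*\to\Omega_*$ are measurable, form
a group, commute with translations and satisfy
$h_k\circ\tau_t\leq\Exp{\alpha|t|}Q_k$.
\end{proposition}

\begin{proof}
Fix $x\in\Omega_*$ and $T>0$. The ratio $h_{k+j}(x)/|k|^2$ tends to~$0$ as
$|k|\to\infty$, and is at most a constant times $(2+|j|)^2$ for all $k\neq0$.
Summing against $2^{-|j|}$ gives $Q_k(x)=o(|k|^2)$, and hence
\[
  M_R:=1+\Exp{\alpha T}\max_{|k|\leq R}Q_k(x)=o(R^2).
\]
By~\eqref{eq:major}, Lemma~\ref{lem:compare} applies with $M=M_R$ to
$\tau_t^\Lambda x$ and $\tau_t^{\Lambda'}x$ whenever $\Lambda$ and $\Lambda'$
contain $\{|i|\leq R+D\}$. Each coordinate of $\tau_t^\Lambda x$ is therefore
Cauchy as $\Lambda\uparrow\zz^\nu$, uniformly in $|t|\leq T$. The integral
form of~\eqref{eq:dyn} and the bound~\eqref{eq:major} pass to the limit,
which is thus a tempered solution. It is measurable in~$x$, as a pointwise
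limit of the continuous maps~$\tau_t^{\Lambda(a)}$.

Lemma~\ref{lem:compare} also applies, with some $M=o(R^2)$, to any two
tempered solutions starting from~$x$, so they coincide. Since shifts in time
and in space preserve tempered solutions, uniqueness gives the group law and
the commutation with translations.
\end{proof}

\begin{corollary}
\label{cor:states}
If $\mu\in\mathcal I_*$, then $\mu(\Omega_*)=1$ and $Q_k\in L^1(\mu)$ for
all~$k$. For every $t\in\rr$, the state $\mu_t:=\mu\circ\tau_t^{-1}$ belongs
to~$\mathcal I_*$, and $(\mu_t)_{-t}=\mu$.
\end{corollary}

\begin{proof}
Let $h_0\in L^\zeta(\mu)$ with $\zeta\geq\max\{1,\nu/2\}$. For every
$\varepsilon>0$, translation invariance gives
\[
  \sum_{i\in\zz^\nu}\mu\{h_i>\varepsilon|i|^{\nu/\zeta}\}
  =\int\#\{i:|i|<(h_0/\varepsilon)^{\zeta/\nu}\}\dd\mu
  \leq\int\big(1+2(h_0/\varepsilon)^{\zeta/\nu}\big)^\nu\dd\mu<\infty.
\]
By the Borel--Cantelli lemma, $h_i=o(|i|^{\nu/\zeta})$ almost surely, so
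$\mu(\Omega_*)=1$. Minkowski's inequality gives $Q_k\in L^\zeta(\mu)$. The
remaining claims now follow from Proposition~\ref{prop:dyn}.
\end{proof}

\begin{remark}
In~\cite{PR26}, the dynamics is constructed as the limit of
$\tau_t^{\Lambda(a)}$ on the configurations with $h_i=O(|i|^r)$ for some
$r<2$, where it therefore agrees with ours. For $\mu\in\mathcal I_2$, these
configurations have full measure by the preceding proof. The two definitions
of~$\mu_t$ thus coincide on~$\mathcal I_2$.
\end{remark}

\section{Conservation of specific energy}
\label{sec:energy}

Let $\mu_t^a:=\mu\circ(\tau_t^{\Lambda(a)})^{-1}$. Both conservation laws
rest on the fact that this state looks like~$\mu_t$ from most sites
of~$\Lambda(a)$. Call a continuous function $f:\Omega\to\rr$
\emph{admissible} if $|f|\leq A(1+\sum_{i\in B}h_i)$ for some constant~$A$
and some $B\Subset\zz^\nu$.

\begin{lemma}[Bulk limit]
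\label{lem:bulk}
Let $\mu\in\mathcal I_*$ and $t\in\rr$, and let $f$ be admissible. Then the
integrals $\int f\circ\T_k\dd\mu_t^a$ exist and are bounded uniformly in
$k\in\zz^\nu$ and $a\in\nn$. Moreover, as $a\to\infty$,
\begin{equation}
\label{eq:bulk}
  \sum_{k\in\Lambda(a)}
  \left|\int f\circ\T_k\dd\mu_t^a-\int f\dd\mu_t\right|=o(a^\nu).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:major}, all the functions $f\circ\tau_t^\Lambda$ are dominated
by $A(1+\Exp{\alpha|t|}\sum_{i\in B}Q_i)\in L^1(\mu)$. Hence
$I(\Lambda):=\int f\circ\tau_t^\Lambda\dd\mu$ is bounded in~$\Lambda$ and, by
dominated convergence, tends to $\int f\dd\mu_t$ as
$\Lambda\uparrow\zz^\nu$. In other words, given $\varepsilon>0$, there is
an~$R$ such that $|I(\Lambda)-\int f\dd\mu_t|\leq\varepsilon$ for all finite
$\Lambda\supseteq\{|i|\leq R\}$.

By~(TI), $\T_k\circ\tau_t^\Lambda=\tau_t^{\Lambda-k}\circ\T_k$. Since $\mu$
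is translation invariant,
\[
  \int f\circ\T_k\dd\mu_t^a=I(\Lambda(a)-k).
\]
This proves the uniform bound. It also shows that the terms
in~\eqref{eq:bulk} are at most~$\varepsilon$, except for the $O(a^{\nu-1})$
sites~$k$ within distance~$R$ of the complement of~$\Lambda(a)$. As
$\varepsilon$ is arbitrary, \eqref{eq:bulk} follows.
\end{proof}

The following proposition contains~\cite[Prop.~3.4]{PR26} and is not used in
Section~\ref{sec:entropy}. As is done for quantum spins in~\cite{JPS26}, we
obtain it from the finite-volume conservation law.

\begin{proposition}[Conservation of energy]
\label{prop:energy}
Suppose that \textup{(D2)} also holds. If $\mu\in\mathcal I_*$, then
$\int E_0\dd\mu_t=\int E_0\dd\mu$ for all $t\in\rr$.
\end{proposition}

\begin{proof}
Using~(D2) with $\Lambda=\Delta$ and induction on~$\#\Delta$, we see that
each $W_\Delta$ is admissible. So is~$E_0$, by~(F). On the right-hand side of
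\[
  \sum_{k\in\Lambda(a)}E_0\circ\T_k-H_{\Lambda(a)}
  =\sum_{\Delta\not\subseteq\Lambda(a)}
    \frac{\#(\Delta\cap\Lambda(a))}{\#\Delta}\,W_\Delta
\]
there are $O(a^{\nu-1})$ nonzero terms, and the $W_\Delta$ are translates of
finitely many functions. Lemma~\ref{lem:bulk} therefore gives
\[
  \int E_0\dd\mu_t
  =\lim_{a\to\infty}\frac1{\#\Lambda(a)}\int H_{\Lambda(a)}\dd\mu_t^a.
\]
The last integral does not depend on~$t$, because $H_{\Lambda(a)}$ is
constant along its own flow.
\end{proof}

\section{Conservation of specific entropy}
\label{sec:entropy}

\begin{theorem}[Conservation of entropy]
\label{thm:entropy}
Assume \textup{(F)}, \textup{(R)}, \textup{(TI)}, \textup{(P1)--(P3)},
\textup{(D1)} and \textup{(D3)}. For every $\mu\in\mathcal I_*$, and in
particular for every $\mu\in\mathcal I_2$, the limit~\eqref{eq:s} exists in
$[-\infty,\infty)$ and
\[
  s(\mu_t)=s(\mu)\qquad\text{for all }t\in\rr.
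\]
\end{theorem}

\begin{proof}
Fix $t\in\rr$, $b\in\nn$ and $\phi\in\mathcal C_{\Lambda(b)}$.
\begin{description}
\item[Step 1: Tiling.]
The blocks $\Lambda(b)+k$ with $k\in2b\zz^\nu$ partition the lattice. For
$a\geq b$, let $J_a$ be the set of those~$k$ whose block lies
in~$\Lambda(a)$, and let $L_a$ be the part of~$\Lambda(a)$ that these blocks
leave uncovered. Then $\#L_a=O(a^{\nu-1})$, and so
$\#J_a/\#\Lambda(a)\to1/\#\Lambda(b)$. The function
\[
  \Phi_a:=\sum_{k\in J_a}\phi\circ\T_k+\sum_{i\in L_a}(h_i+\ln Z)
\]
belongs to $\mathcal C_{\Lambda(a)}$. Indeed, $\Phi_a-\psi_{\Lambda(a)}$ is
bounded and continuous, and $\Exp{-\Phi_a}$ is a product of probability
densities in disjoint sets of variables.

\item[Step 2: Estimate.]
By Liouville's theorem, the flow of $H_{\Lambda(a)}$ consists of
volume-preserving diffeomorphisms of~$\Omega_{\Lambda(a)}$. Such maps
preserve the entropy, whether it is finite or~$-\infty$. We apply
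Lemma~\ref{lem:var} to~$\mu_t^a$, and Lemma~\ref{lem:bulk} to the admissible
functions $\phi$ and~$h_0$, to obtain
\[
  S_{\Lambda(a)}(\mu)=S_{\Lambda(a)}(\mu_t^a)
  \leq\int\Phi_a\dd\mu_t^a
  =\#J_a\int\phi\dd\mu_t+o(a^\nu).
\]
Divide by $\#\Lambda(a)$ and let $a\to\infty$. Then take the infimum
over~$\phi$, using Lemma~\ref{lem:var} for~$\mu_t$, and finally the infimum
over~$b$. The result is
\begin{equation}
\label{eq:key}
  \limsup_{a\to\infty}\frac{S_{\Lambda(a)}(\mu)}{\#\Lambda(a)}
  \leq\inf_{b\in\nn}\frac{S_{\Lambda(b)}(\mu_t)}{\#\Lambda(b)}.
\end{equation}

\item[Step 3: Conclusion.]
At $t=0$, the inequality~\eqref{eq:key} shows that the limit~\eqref{eq:s}
exists in $[-\infty,\infty)$ and equals the infimum, for every state
in~$\mathcal I_*$. By Corollary~\ref{cor:states}, $\mu_t$ is such a state, so
for general~$t$ the inequality reads $s(\mu)\leq s(\mu_t)$. Applying it to
the state~$\mu_t$ and the time~$-t$ gives
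$s(\mu_t)\leq s((\mu_t)_{-t})=s(\mu)$. \qedhere
\end{description}
\end{proof}

\end{document}
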